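# Colour-octet effects in radiative Υ decays: the end-point at NNLO and N³LL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the colour-octet coefficients of the photon spectrum in Υ → γ + X as the scaled photon energy z approaches 1. They have so far been known at next-to-leading order (NLO), with end-point logarithms summed at next-to-leading accuracy (NLL). For the ¹S₀, ³P₀ and ³P₂ octet states we extend the resummation to N³LL. We also obtain every power-singular term at NNLO, including the δ(1−z) term, and every plus distribution at N³LO. In the ³P₂ channel the usual eikonal factorization does not give all of these terms. Coulomb-enhanced quadrupole radiation adds a (1−z)^(−1/2) singularity at NNLO and a 1/(1−z) singularity at N³LO, and we calculate this effect to all orders in the Coulomb exchange. We also correct one constant in the NLO result.

## 1 Introduction

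The photon spectrum in Υ → γ + X is a long-standing test of perturbative QCD and a source of determinations of $\alpha_s$. In non-relativistic QCD (NRQCD) [1] it is a sum, over the states of the annihilating $Q\bar Q$ pair, of short-distance coefficients times long-distance matrix elements. The colour-singlet coefficient is known at NLO [2] and, since recently, at NNLO [3].

The colour-octet coefficients were computed at NLO, $O(\alpha\alpha_s^2)$, by Maltoni and Petrelli [4]. They found that octet effects are large near $z=1$ and that fixed-order perturbation theory fails there. The singularities of the velocity expansion in this region are absorbed into shape functions [5]. Those of the expansion in $\alpha_s$ were summed at NLL by Bauer, Chiang, Fleming, Leibovich and Low [6], whose result is used in later analyses [7, 8]. To our knowledge, NLO and NLL remain the highest accuracies available for the octet channels. The two-loop amplitudes for annihilation into $\gamma g$ have been calculated [9, 10], but have not been combined with real radiation.

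In this work we obtain, for $\mathcal Q={}^1S_0^{[8]},{}^3P_0^{[8]},{}^3P_2^{[8]}$:

- the resummation of the end-point logarithms at N³LL;
- all terms of $O(\alpha\alpha_s^3)$ that are more singular than powers of $\ln(1-z)$;
- all plus distributions of $O(\alpha\alpha_s^4)$.

The factorization method is that of $B\to X_s\gamma$ [11], already used in [6], and the multi-loop jet, soft and hard functions are taken from the literature. A further ingredient is needed beyond NLO, because a pair that has radiated can rescatter before it annihilates. Such rescattering is known to produce half-integer powers in the soft-photon spectrum of positronium [12] and in the singlet coefficient [8]. We determine when it contributes to the singular octet terms, and compute the contribution.

Section 2 derives the factorization formula and classifies its corrections. Section 3 performs the resummation, and section 4 treats quadrupole radiation. Section 5 presents the results and their checks, and section 6 our conclusions. Notation is fixed in appendix A, the perturbative input is listed in appendix B, and the explicit coefficients are in appendix C.

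## 2 NRQCD near the end-point

Let $m$ be the pole mass, $M=2m$, $z=E_\gamma/m$, $\tau=1-z$ and $a=\alpha_s(M)/4\pi$. We write the direct contribution of the state $\mathcal Q$ to $d\Gamma/dz$ as

$$
C_\gamma[\mathcal Q](z)=\Gamma_{\rm Born}[\mathcal Q\to g\gamma]\,\mathcal C_{\mathcal Q}(z),\qquad
\mathcal C_{\mathcal Q}=\delta(1-z)+\sum_{n\ge1}a^n\,\mathcal C^{(n)}_{\mathcal Q}. \tag{1}
$$

As in [4], we work within NRQCD factorization. Thus $\mathcal C_{\mathcal Q}$ follows from the decay of a perturbative pair with vanishing relative momentum, divided by its NRQCD matrix element. We expand this decay for small $\tau$ by momentum regions.

The photon recoils against a jet with direction $n=(1,\mathbf n)$ and invariant mass squared $p^2$, accompanied by soft partons of total momentum $k$. At leading power,

$$
M^2\tau=p^2+M\,n\cdot k. \tag{2}
$$

Besides the hard, collinear and soft regions there is a potential region. After emitting a soft gluon of energy $\omega\sim m\tau$, the pair has energy $-\omega$, and relative momenta $\kappa=\sqrt{m\omega}$ appear in loops. Each Coulomb exchange then contributes a factor $\eta\sim\alpha_s/\sqrt\tau$.

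**Annihilation vertices.** The leading operators contain the photon, the pair and one collinear gluon field. Colour conservation requires an octet pair, and charge conjugation requires $(-1)^{L+S}=+1$.

Each additional collinear field costs a factor $\sqrt\tau$ in the amplitude. Terms linear in this factor drop out of the rate, because their collinear matrix element has an odd number of transverse indices and no transverse vector to carry them. The annihilation of singlet or C-odd pairs therefore costs a factor $\alpha_s\tau$ in the rate. Photon emission from final-state light quarks is also power suppressed, and first appears at relative order $\alpha_s^2$.

**Soft couplings.** The pair interacts with soft gluons through the multipole Hamiltonian [13]

$$
\mathcal H=\mathcal H_0+gA_0^a(\mathbf T_1+\mathbf T_2)^a-\frac g2\,\mathbf r\cdot\mathbf E^a(\mathbf T_1-\mathbf T_2)^a-\frac g8\,r^ir^j(D_iE_j)^a(\mathbf T_1+\mathbf T_2)^a+\dots \tag{3}
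$$

For an octet pair, $\mathcal H_0=\mathbf p^2/m+\alpha_8/r$ at leading order, with $\alpha_8=\alpha_s/(2N_c)$. The interaction is symmetric under exchange of the two particles. Vertices proportional to $\mathbf T_1+\mathbf T_2$ therefore preserve $(-1)^{L+S}$, and those proportional to $\mathbf T_1-\mathbf T_2$ reverse it.

We assign to each vertex a weight, defined as its power of $\sqrt\tau$ relative to the monopole term. Since $\omega r\sim\kappa/m\sim\sqrt\tau$, the lowest weights are:

| vertex | weight | change of $L$ |
|---|---|---|
| monopole | 0 | none |
| electric dipole | 1 | odd |
| electric quadrupole, magnetic dipole, recoil | 2 | even |
| magnetic quadrupole, spin–orbit | 3 | odd |

Annihilation from orbital angular momentum $L$ brings a factor $(\kappa/m)^L$. The weight of an amplitude is thus the sum of its vertex weights plus $L_{\rm final}-L_{\rm initial}$, which is always even. The only amplitude of weight zero involving a higher multipole is the dipole transition $P\to S$. It ends in a C-odd state and so suffers the suppression found above.

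**Factorization.** At leading power only the monopole survives. It commutes with $\mathcal H_0$ and can be removed by a field redefinition, as shown for coloured pairs in [14]. This leaves an adjoint Wilson line $Y_v$ along the velocity of the pair. The collinear gluon is decoupled in the same way [11], leaving a lightlike line $Y_n$.

The pair, collinear and soft sectors no longer interact. The first gives the local NRQCD matrix element and the second gives the inclusive gluon jet function. The third gives

$$
S(k_+)=\frac{1}{N_c^2-1}\,{\rm Tr}\,\langle0|\,\bar{\rm T}[Y_v^\dagger Y_n]\;\delta(k_+-n\cdot\hat P)\;{\rm T}[Y_n^\dagger Y_v]\,|0\rangle. \tag{4}
$$

This is the partonic heavy-quark shape function in the adjoint representation. Through three loops, non-abelian exponentiation makes the logarithm of its Laplace transform proportional to the quadratic Casimir of the lines. It therefore follows from the known fundamental result [15, 16].

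By eq. (2), the moments $\tilde{\mathcal C}_{\mathcal Q}(N)=\int_0^1dz\,z^{N-1}\mathcal C_{\mathcal Q}(z)$ factorize at large $N$:

$$
\tilde{\mathcal C}_{\mathcal Q}(N)=H_{\mathcal Q}\;\tilde j(N,\mu=M)\;\tilde s(N,\mu=M). \tag{5}
$$

Here $\tilde j$ and $\tilde s$ are the Laplace transforms of the jet and soft functions. The hard factor $H_{\mathcal Q}=1+h_1a+h_2a^2+\dots$ is the helicity sum of the squared $\mathcal Q\to g\gamma$ amplitude at $\mu=M$, divided by its Born value, with infrared poles subtracted in the $\overline{\rm MS}$ scheme. Its two-loop Coulomb pole renormalizes the local matrix element at the NRQCD scale $\mu_\Lambda$ and does not depend on $N$.

**Corrections.** Consider a term omitted from eq. (5), with $j$ Coulomb exchanges, $i$ other powers of $\alpha_s$ and total weight $w$ in the rate. Up to logarithms it scales as

$$
\alpha_s^{\,i}\,\eta^{\,j}\,\tau^{w/2-1}\sim\alpha_s^{\,i+j}\,\tau^{(w-j)/2-1},\qquad i\ge1,\quad w=2,4,\dots \tag{6}
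$$

Radiative corrections to the potential or to the vertices raise $i$. Relativistic and spin-dependent terms in $\mathcal H_0$ raise $w$ by two.

For $\alpha_s^2\ll\tau\ll1$, all terms (6) are suppressed by at least a factor $\tau$ relative to eq. (5). At fixed order, however, they can be singular:

- at NNLO, only $(i,w,j)=(1,2,1)$ is power singular;
- at N³LO, only $(i,w,j)=(1,2,2)$ is non-integrable.

Both cases consist of a single soft gluon, with an amplitude of weight 2 interfering with the eikonal amplitude. The pair must end in a C-even octet state, which leaves four possibilities.

1. The correction acts on the jet or on the annihilation vertex. The pair then stays at zero energy, its potential loops are scaleless, and $j=0$.
2. The gluon couples through recoil or through the magnetic dipole proportional to $\mathbf T_1+\mathbf T_2$. These commute with $\mathcal H_0$, so the pair stays in its zero-energy eigenstate and again $j=0$.
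3. A vertex of weight 3 induces $^3P_J\to{}^1S_0$. The $^1S_0$ annihilation vertex $\mathbf n\cdot(\boldsymbol\varepsilon_\gamma\times\boldsymbol\varepsilon_g)$ is antisymmetric in the two polarization vectors, while the $^3P_J$ vertex, eq. (19) below, is symmetric. The interference vanishes in the polarization sum.
4. The electric quadrupole induces a transition with $L_{\rm final}=L_{\rm initial}$. For an S wave its angular average is proportional to $\mathbf k\cdot\boldsymbol\epsilon=0$.

Hence the only addition to eq. (5) that we need is the quadrupole transition $P\to P$.

## 3 End-point logarithms: the calculation technique

With $\bar N=Ne^{\gamma_E}$, the jet and soft functions obey [15, 17]

$$
\frac{d\ln\tilde j}{d\ln\mu^2}=-\Gamma_c\ln\frac{M^2}{\bar N\mu^2}-\gamma^J,\qquad
\frac{d\ln\tilde s}{d\ln\mu^2}=\Gamma_c\ln\frac{M}{\bar N\mu}-\gamma^S, \tag{7}
$$

where $\Gamma_c$ is the adjoint cusp anomalous dimension. The sum of the two right-hand sides is independent of $N$, as eq. (5) requires.

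Put $\ell=\ln\bar N$, and let $a_t$ be the coupling at $\mu^2=M^2e^{-t}$, so that $da_t/dt=\beta(a_t)$. The jet function contains no logarithms at $t=\ell$, where $\ln\tilde j=c^J(a_\ell)$. Likewise $\ln\tilde s=c^S(a_{2\ell})$ at $t=2\ell$. We integrate eqs. (7) from these points to $t=0$. The running of the boundary terms is absorbed by defining

$$
B(a)=-\gamma^J+\beta\,\frac{dc^J}{da},\qquad D(a)=-\gamma^S+\beta\,\frac{dc^S}{da}. \tag{8}
$$

The solution is

$$
\begin{aligned}
\tilde{\mathcal C}_{\mathcal Q}(N)&=H_{\mathcal Q}\,\exp\big[c^J(a)+c^S(a)+E(\ell)\big],\\
E(\ell)&=K(\ell)-\tfrac12K(2\ell)+I_B(\ell)+I_D(2\ell),
\end{aligned} \tag{9}
$$

with $K(t)=\int_0^tdt'\,(t-t')\,\Gamma_c(a_{t'})$ and $I_X(t)=\int_0^tdt'\,X(a_{t'})$.

To evaluate these integrals we use the coupling as integration variable and expand

$$
\frac1\beta=\sum_ip_i\,a^{i-2},\qquad\frac{\Gamma_c}{\beta}=\sum_jq_j\,a^{j-1},\qquad\frac X\beta=\sum_j\xi^X_j\,a^{j-1}.
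$$

Define $\lambda_0(x)=\ln x$ and $\lambda_j(x)=(x^j-1)/j$. At N³LL, which retains all terms $a^n\ell^k$ of $E$ with $k\ge n-2$, we obtain

$$
K(t)=\sum_{i+j\le3}p_i\,q_j\,a^{i+j-1}\int_1^{a_t/a}\!dx\,x^{i-2}\lambda_j(x),\qquad
I_X(t)=\sum_{j\le2}\xi_j^X\,a^j\,\lambda_j(a_t/a). \tag{10}
$$

The remaining integrals are elementary. This accuracy requires $\Gamma_c$ and $\beta$ at four loops, $\gamma^J$ and $\gamma^S$ at three loops, and $c^J$, $c^S$ and $H_{\mathcal Q}$ at two loops. All of them are known (appendix B).

To return to $z$ space, note that the moment $\bar N^\nu$ corresponds to the integrated spectrum $\tau^{-\nu}e^{\gamma_E\nu}/\Gamma(1-\nu)$. Differentiating at $\nu=0$ shows that $e^{E(\ell)}$ corresponds, order by order, to the integrated spectrum

$$
R(L)=\exp\Big(-\sum_{k\ge2}\frac{\zeta_k}{k}\,\partial_L^k\Big)\,e^{E(L)},\qquad L=-\ln\tau. \tag{11}
$$

A term $L^k$ in $R$ gives $(-1)^kk\,\mathcal L_{k-1}$ in the spectrum, where $\mathcal L_n=[\ln^n(1-z)/(1-z)]_+$. We separate the $\delta$-function terms by writing eq. (5) as $V_{\mathcal Q}\,\mathcal U(z)$, with

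$$
\begin{aligned}
V_{\mathcal Q}&=H_{\mathcal Q}\,e^{c^J+c^S}R(0)=1+v_1a+v_2a^2+\dots,\\
\mathcal U&=\delta(1-z)+\sum_{n\ge1}a^n\,\mathcal U_n .
\end{aligned} \tag{12}
$$

The distribution $\mathcal U$ has the integrated spectrum $R(L)/R(0)$. The $\mathcal U_n$ contain only plus distributions and are the same for the three channels.

## 4 Quadrupole radiation

Take a zero-energy P-wave state $\psi_0=(\mathbf e\cdot\mathbf r)\,u(r)$ with $u(0)=1$. This normalization divides out the NRQCD matrix element. For fixed spins, write the annihilation amplitude of a state $\psi$ as $\boldsymbol{\mathcal M}\cdot\nabla\psi(0)$.

Let the soft gluon have momentum $\mathbf k=\omega\hat{\mathbf k}$ and real transverse polarization $\boldsymbol\epsilon$. In this gauge the static monopole does not radiate. The eikonal amplitude comes from the jet alone:

$$
\mathcal A_0=-g\mathbf T\,\frac{\mathbf n\cdot\boldsymbol\epsilon}{n\cdot k}\;\boldsymbol{\mathcal M}\cdot\mathbf e . \tag{13}
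$$

The same adjoint generator $\mathbf T$ acts on the pair and on the jet, because the annihilation vertex is diagonal in colour.

For the emitted wave $\mathbf A=\boldsymbol\epsilon\,e^{i\omega t-i\mathbf k\cdot\mathbf x}$, the last term of eq. (3) becomes $\mathcal H_2=\frac18g\mathbf T\,\omega\,(\mathbf k\cdot\mathbf r)(\boldsymbol\epsilon\cdot\mathbf r)$. The P-wave part of $(\mathbf k\cdot\mathbf r)(\boldsymbol\epsilon\cdot\mathbf r)(\mathbf e\cdot\mathbf r)$ is

$$
\frac{r^2}{5}\big[(\mathbf k\cdot\mathbf e)\,\boldsymbol\epsilon+(\boldsymbol\epsilon\cdot\mathbf e)\,\mathbf k\big]\cdot\mathbf r .
$$

Therefore

$$
\begin{aligned}
\mathcal A_2&=-\boldsymbol{\mathcal M}\cdot\nabla\,(\mathcal H_0+\omega)^{-1}\mathcal H_2\,\psi_0\big|_{r=0}\\
&=-\frac{g\mathbf T}{4m}\,F(\eta)\;\boldsymbol{\mathcal M}\cdot\big[(\hat{\mathbf k}\cdot\mathbf e)\,\boldsymbol\epsilon+(\boldsymbol\epsilon\cdot\mathbf e)\,\hat{\mathbf k}\big].
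\end{aligned} \tag{14}
$$

Here $\eta=m\alpha_8/(2\kappa)$ and $F=\kappa^4\phi(0)/(10m)$, where $\phi$ solves

$$
\Big(-\partial_r^2-\frac4r\,\partial_r+\frac{2\kappa\eta}{r}+\kappa^2\Big)\phi=m\,r^2u,\qquad
u=\sum_{j\ge0}\frac{6\,(2\kappa\eta r)^j}{j!\,(j+3)!}. \tag{15}
$$

The series for $u$ is the regular solution of $\mathcal H_0\psi_0=0$.

The decaying solution of the homogeneous equation that behaves as $1/(3r^3)$ at the origin is the confluent hypergeometric function

$$
G(r)=\frac{4\kappa^3}{3}\int_0^\infty dt\;e^{-\kappa r(1+2t)}\,t^{1+\eta}(1+t)^{1-\eta}. \tag{16}
$$

Green's identity gives $\phi(0)=m\int_0^\infty dr\,r^6\,G\,u$. We integrate over $r$ term by term and use

$$
\sum_j(j+4)(j+5)(j+6)\frac{x^j}{j!}=e^x\,(120+90x+18x^2+x^3).
$$

With $y=1/(1+2t)$ and $\Lambda=\ln\frac{1+y}{1-y}$, the result is

$$
F(\eta)=\int_0^1dy\;y^3(1-y^2)\,e^{\eta(2y-\Lambda)}\Big(12+18\eta y+\frac{36}{5}\eta^2y^2+\frac45\eta^3y^3\Big). \tag{17}
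$$

Through second order in $\eta$, the factor multiplying $y^3(1-y^2)$ is

$$
12+\eta\,(42y-12\Lambda)+\eta^2\Big(6\Lambda^2-42y\Lambda+\frac{336}{5}y^2\Big).
$$

The integrals of $\Lambda$, $y\Lambda$ and $\Lambda^2$ with the weight $y^3(1-y^2)$ are $\frac7{45}$, $\frac4{35}\ln2+\frac4{105}$ and $\frac{28\ln2-4}{45}$. Thus

$$
F(\eta)=1+\frac8{15}\,\eta+\Big(\frac23-\frac{16}{15}\ln2\Big)\eta^2+O(\eta^3). \tag{18}
$$

We now form the interference of eqs. (13) and (14). Let $\cos\theta=\mathbf n\cdot\hat{\mathbf k}$. Summing over $\boldsymbol\epsilon$ and averaging over the azimuth gives

$$
\hat k^in^j+n^i\hat k^j-2\cos\theta\,\hat k^i\hat k^j\;\longrightarrow\;\cos\theta\,\sin^2\theta\,\big(3n^in^j-\delta^{ij}\big).
$$

For a pair with spin vector $\mathbf s$, the Born vertex is [6]

$$
\mathcal M^i\propto\big(\varepsilon_\gamma^i\varepsilon_g^j+\varepsilon_g^i\varepsilon_\gamma^j+n^in^j\,\boldsymbol\varepsilon_\gamma\cdot\boldsymbol\varepsilon_g\big)\,s^j. \tag{19}
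$$

For total helicity zero the bracket is $\delta^{ij}$. Only $J=0$ then has a Born amplitude, and its interference is the trace of a traceless tensor. So $^3P_0^{[8]}$ receives no correction.

For total helicity $\pm2$ only $J=2$ has a Born amplitude. Now $\boldsymbol{\mathcal M}$ is transverse to $\mathbf n$, and the tensor acts on it as $-\cos\theta\sin^2\theta$.

Set $s=\sin^2(\theta/2)$. Equation (2) fixes $n\cdot k=2m\tau$ and $\omega=m\tau/s$. The one-gluon phase space at fixed $\tau$ is $m^2\tau\,ds/(4\pi^2s^2)$. The interference divided by the squared Born amplitude is $-g^2C_A\,F\,s(1-s)(1-2s)/(m^2\tau)$. The terms with at least one Coulomb exchange are therefore

$$
\begin{aligned}
\Delta(z)&=-\frac{C_A\alpha_s}{\pi}\int_0^1\frac{ds}{s}\,(1-s)(1-2s)\left[F\Big(\frac{\alpha_8}{2}\sqrt{\frac s\tau}\Big)-1\right]\\
&=\frac{C_A\alpha_s}{\pi}\left[-\frac{16}{75}\,\frac{\alpha_8}{\sqrt\tau}+\frac{8\ln2-5}{180}\,\frac{\alpha_8^2}{\tau}+\dots\right].
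\end{aligned} \tag{20}
$$

The second line uses $\int_0^1ds\,s^{-1/2}(1-s)(1-2s)=\frac45$ and $\int_0^1ds\,(1-s)(1-2s)=\frac16$. Both integrals converge at $s=0$, so these terms do not overlap with the collinear region.

## 5 Results

For $\alpha_s^2\ll1-z\ll1$, eqs. (9) and (10) give the three octet coefficients at leading power and N³LL accuracy.

The fixed-order results follow from eqs. (12) and (20). Let $\delta_2=1$ for $^3P_2^{[8]}$ and $\delta_2=0$ for the other two states. Then

$$
\mathcal C^{(1)}_{\mathcal Q}=v_1\,\delta(1-z)+\mathcal U_1+O(\ln\tau), \tag{21}
$$

$$
\mathcal C^{(2)}_{\mathcal Q}=v_2\,\delta(1-z)+v_1\,\mathcal U_1+\mathcal U_2-\delta_2\,\frac{128\pi}{75\sqrt{1-z}}+O(\ln^k\tau), \tag{22}
$$

$$
\begin{aligned}
\mathcal C^{(3)}_{\mathcal Q}={}&v_2\,\mathcal U_1+v_1\,\mathcal U_2+\mathcal U_3+\delta_2\,\frac{4\pi^2(8\ln2-5)}{45N_c}\,\mathcal L_0\\
&+{\rm const}\cdot\delta(1-z)+O(\tau^{-1/2}\ln^k\tau).
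\end{aligned} \tag{23}
$$

The $\mathcal U_n$ and $v_n$ are given in appendix C. The two-loop amplitudes of [9, 10] enter only through the constant $h_2$ in $v_2$.

**Comparison with NLO and NLL.** The distribution $\mathcal U_1$ reproduces the plus distributions of [4] in all three channels. At one-loop running, with $\chi=\beta_0a\ell$, eq. (9) becomes

$$
\begin{aligned}
E={}&\frac{2C_A}{\beta_0^2a}\big[2(1-\chi)\ln(1-\chi)-(1-2\chi)\ln(1-2\chi)\big]\\
&-\ln(1-\chi)-\frac{2C_A}{\beta_0}\ln(1-2\chi),
\end{aligned}
$$

which agrees with the corresponding terms of [6].

**Check of the quadrupole term.** Replace $F-1$ by 1 in eq. (20), which gives the term without Coulomb exchange. The integral is then cut off at $s\sim\tau$, where the gluon becomes hard. This produces a logarithm $(C_A\alpha_s/\pi)\ln\tau$ in the $^3P_2$ channel only.

In [4] the NLO logarithms appear as $(\alpha_s/2\pi)\,f_2^\gamma(z)\ln\tau/\tau$. Expanding the functions given there, we find

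$$
f_2^\gamma[{}^1S_0^{[8]}],\ f_2^\gamma[{}^3P_0^{[8]}]=-2C_A(1+\tau)+O(\tau^2),\qquad
f_2^\gamma[{}^3P_2^{[8]}]=-2C_A+O(\tau^2).
$$

The difference is exactly $(C_A\alpha_s/\pi)\ln\tau$. This confirms the sign, normalization and channel dependence of the interference.

**Light-quark terms and a correction.** The highest power of $n_f$ at each order comes from vacuum polarization of the recoiling gluon. Near the end-point this factorizes from the Born width. Integrating the dressed propagator around the circle $|p^2|=M^2\tau$ gives the integrated spectrum

$$
\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,\Big[1-\tfrac43T_f\,a\,\big(\ln\tau-\tfrac53+i\vartheta\big)\Big]^{-1},\qquad T_f=T_Fn_f .
$$

Its second-order term corresponds to the distribution

$$
T_f^2\left[\frac{32}9\,\mathcal L_1-\frac{160}{27}\,\mathcal L_0+\Big(\frac{400}{81}-\frac{16\pi^2}{27}\Big)\delta(1-z)\right],
$$

in agreement with eq. (22).

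Its first-order term shows that $v_1$ contains $-\frac{20}9T_f$ in every channel. The constants $A[\mathcal Q]$ of [4] equal $v_1/2$, so each must contain $-\frac{10}9T_f$. This holds for $^1S_0$ and $^3P_0$, but the arXiv version of [4] has $-\frac8{45}T_f$ for $^3P_2$. The corrected value is

$$
A[{}^3P_2^{[8]}]=-8C_F+C_A\Big(\frac{47}9+\ln2\Big)-\frac{10}9\,T_Fn_f. \tag{24}
$$

**Size of the new terms.** For $n_f=4$ and $\alpha_s(M)=0.18$, the formulae of appendix C give the following values of $(1-z)\,a^n\,\mathcal U_n$.

| $z$ | $n=1$ | $n=2$ | $n=3$ |
|---|---|---|---|
| 0.8 | −0.015 | 0.027 | 0.063 |
| 0.9 | 0.105 | 0.145 | 0.174 |

The universal singular terms grow with the order at both points. They therefore need resummation already in the upper part of the window $0.3<z<0.9$, which appeared to be under perturbative control at NLO [4]. The quadrupole terms are numerically small, but any complete higher-order calculation of the $^3P_2^{[8]}$ coefficient must reproduce them.

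## 6 Conclusions

We have extended the end-point resummation of the colour-octet photon spectrum from NLL to N³LL. We have also determined its power-singular terms at NNLO and its plus distributions at N³LO. For $^1S_0^{[8]}$ and $^3P_0^{[8]}$ these terms follow from eikonal factorization. For $^3P_2^{[8]}$ they also contain the rescattering contribution (20), which the Wilson-line soft function does not describe.

We have not calculated the NNLO terms that are at most logarithmic at $z=1$, the N³LO $\delta$-function term, or higher-order fragmentation kernels. As in [4], our results are coefficients of local NRQCD operators. When $1-z$ is comparable to the squared heavy-quark velocity, they must be combined with shape functions [5, 6, 8] before comparison with data.

## A Symbols and notation

The coupling is the $\overline{\rm MS}$ one with $n_f$ massless flavours. We use $C_A=N_c$, $C_F=(N_c^2-1)/2N_c$, $T_F=\frac12$ and $T_f=T_Fn_f$. The beta function is $\beta(a)=\sum_{n\ge0}\beta_na^{n+2}$, with

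$$
\beta_0=\tfrac{11}3C_A-\tfrac43T_f,\qquad\beta_1=\tfrac{34}3C_A^2-\tfrac{20}3C_AT_f-4C_FT_f .
$$

The functions $X=\Gamma_c,\gamma^J,\gamma^S,B,D$ are expanded as $\sum_{n\ge0}X_na^{n+1}$, and $c^{J,S}=\sum_{n\ge1}c_n^{J,S}a^n$.

The Born widths are $\pi\alpha\alpha_se_Q^2\,\langle\mathcal O_8(\mathcal Q)\rangle$ times $4/m^2$, $12/m^4$ and $16/(5m^4)$ for $^1S_0$, $^3P_0$ and $^3P_2$ respectively [4].

## B Summary of the perturbative input

### B.1 Anomalous dimensions

The cusp coefficients are [18]

$$
\Gamma_0=4C_A,\qquad\Gamma_1=4C_A\Big[C_A\big(\tfrac{67}9-\tfrac{\pi^2}3\big)-\tfrac{20}9T_f\Big],
$$

$$
\begin{aligned}
\Gamma_2=4C_A\Big[&C_A^2\big(\tfrac{245}6-\tfrac{134\pi^2}{27}+\tfrac{11\pi^4}{45}+\tfrac{22\zeta_3}3\big)+C_AT_f\big(-\tfrac{418}{27}+\tfrac{40\pi^2}{27}-\tfrac{56\zeta_3}3\big)\\
&+C_FT_f\big(16\zeta_3-\tfrac{55}3\big)-\tfrac{16}{27}T_f^2\Big].
\end{aligned}
$$

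The coefficients $\Gamma_3$, $\beta_2$ and $\beta_3$ enter only eq. (10) and are given in [19].

For the gluon jet function [17, 20], $\gamma_0^J=-\beta_0$ and

$$
\gamma^J_1=C_A^2\big(-\tfrac{1096}{27}+\tfrac{11\pi^2}9+16\zeta_3\big)+C_AT_f\big(\tfrac{368}{27}-\tfrac{4\pi^2}9\big)+4C_FT_f,
$$

$$
\begin{aligned}
\gamma_2^J={}&C_A^3\big(-\tfrac{331153}{1458}+\tfrac{6217\pi^2}{243}+260\zeta_3-\tfrac{583\pi^4}{270}-\tfrac{64\pi^2\zeta_3}9-112\zeta_5\big)\\
&+C_A^2T_f\big(\tfrac{42557}{729}-\tfrac{2612\pi^2}{243}-\tfrac{16\zeta_3}{27}+\tfrac{154\pi^4}{135}\big)+C_AT_f^2\big(\tfrac{3622}{729}+\tfrac{80\pi^2}{81}-\tfrac{448\zeta_3}{27}\big)\\
&+C_AC_FT_f\big(\tfrac{4145}{27}-\tfrac{4\pi^2}3-\tfrac{608\zeta_3}9-\tfrac{16\pi^4}{45}\big)-2C_F^2T_f-\tfrac{44}9C_FT_f^2 .
\end{aligned}
$$

For the soft function [15, 16], in the normalization of eq. (7) and with the overall Casimir set to $C_A$, we have $\gamma_0^S=-2C_A$ and

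$$
\gamma_1^S=C_A\Big[C_A\big(\tfrac{110}{27}+\tfrac{\pi^2}{18}-18\zeta_3\big)+T_f\big(\tfrac8{27}+\tfrac{2\pi^2}9\big)\Big],
$$

$$
\begin{aligned}
\gamma_2^S=C_A\Big[&C_A^2\big(\tfrac{81215}{1458}-\tfrac{853\pi^2}{486}-\tfrac{2714\zeta_3}9+\tfrac{22\pi^4}{45}+\tfrac{32\pi^2\zeta_3}9+132\zeta_5\big)\\
&+C_AT_f\big(-\tfrac{2230}{729}+\tfrac{694\pi^2}{243}+\tfrac{2216\zeta_3}{27}-\tfrac{8\pi^4}{15}\big)\\
&+C_FT_f\big(-\tfrac{721}{27}+\tfrac{2\pi^2}3+\tfrac{16\zeta_3}9+\tfrac{8\pi^4}{45}\big)+T_f^2\big(-\tfrac{3296}{729}-\tfrac{40\pi^2}{81}+\tfrac{224\zeta_3}{27}\big)\Big].
\end{aligned}
$$

### B.2 Jet and soft constants

From [17], and from the Laplace transform of the result of [15],

$$
c_1^J=C_A\big(\tfrac{67}9-\tfrac{2\pi^2}3\big)-\tfrac{20}9T_f,\qquad c_1^S=-\tfrac{5\pi^2}6C_A,
$$

$$
\begin{aligned}
c_2^J+\tfrac12(c_1^J)^2={}&C_A^2\big(\tfrac{20215}{162}-\tfrac{362\pi^2}{27}-\tfrac{88\zeta_3}3+\tfrac{17\pi^4}{36}\big)+C_AT_f\big(-\tfrac{1520}{27}+\tfrac{134\pi^2}{27}-\tfrac{16\zeta_3}3\big)\\
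&+C_FT_f\big(16\zeta_3-\tfrac{55}3\big)+T_f^2\big(\tfrac{400}{81}-\tfrac{8\pi^2}{27}\big),
\end{aligned}
$$

$$
c_2^S=C_A\Big[C_A\big(-\tfrac{326}{81}-\tfrac{233\pi^2}{36}-\tfrac{283\zeta_3}9+\tfrac{107\pi^4}{180}\big)+T_f\big(-\tfrac8{81}+\tfrac{7\pi^2}9+\tfrac{44\zeta_3}9\big)\Big].
$$

### B.3 Hard constants

The one-loop constants follow from $v_1=2A[\mathcal Q]$, using [4] and eq. (24):

$$
\begin{aligned}
h_1[{}^1S_0^{[8]}]&=C_F(\pi^2-20)+C_A\big(6+\tfrac{\pi^2}6\big),\\
h_1[{}^3P_0^{[8]}]&=C_F\big(\pi^2-\tfrac{28}3\big)+C_A\big(2+\tfrac{\pi^2}6\big),\\
h_1[{}^3P_2^{[8]}]&=-16C_F+C_A\big(3+2\ln2+\tfrac{7\pi^2}6\big).
\end{aligned}
$$

As a check, the finite virtual corrections for $^3P_0^{[8]}$ in table 2 of [21] sum to $4a\,[C_F(\frac{\pi^2}4-\frac73)+C_A(\frac12+\frac{\pi^2}{12})]$. Converting the prefactor $\Gamma(1+\epsilon)$ of the double pole to the $\overline{\rm MS}$ convention subtracts $a\pi^2C_A/6$, which reproduces $h_1$.

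The constant $h_2$ is the $a^2$ coefficient of the hard function defined below eq. (5). It is given by the two-loop $\gamma g$ form factors of [9] (section 5.4) and [10] (section 6.4), with renormalization and infrared subtraction scales equal to $M$. It includes their light-by-light terms and, for $J=2$, the square of the one-loop helicity-zero amplitude. We use it as published input and do not re-evaluate it.

## C Summary of $O(\alpha\alpha_s^3)$ and $O(\alpha\alpha_s^4)$ results

### C.1 The exponent

Equation (8) gives

$$
B_0=\beta_0,\qquad B_1=-\gamma_1^J+\beta_0c_1^J,\qquad B_2=-\gamma_2^J+\beta_1c_1^J+2\beta_0c_2^J .
$$

Similarly $D_0=2C_A$, and $D_1$, $D_2$ follow from $B_1$, $B_2$ by $J\to S$. Inserting $a_t=a+\beta_0t\,a^2+(\beta_0^2t^2+\beta_1t)\,a^3+\dots$ in eq. (9), we find $E=\sum_na^nE_n$ with

$$
\begin{aligned}
E_1={}&-\tfrac12\Gamma_0\ell^2+(B_0+2D_0)\,\ell,\\
E_2={}&-\tfrac12\beta_0\Gamma_0\ell^3+\tfrac12\big[\beta_0(B_0+4D_0)-\Gamma_1\big]\ell^2+(B_1+2D_1)\,\ell,\\
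E_3={}&-\tfrac7{12}\beta_0^2\Gamma_0\ell^4+\big[\tfrac13\beta_0^2(B_0+8D_0)-\beta_0\Gamma_1-\tfrac12\beta_1\Gamma_0\big]\ell^3\\
&+\big[\beta_0(B_1+4D_1)+\tfrac12\beta_1(B_0+4D_0)-\tfrac12\Gamma_2\big]\ell^2+(B_2+2D_2)\,\ell .
\end{aligned}
$$

### C.2 The NNLO coefficients

Equations (11) and (12) give

$$
\mathcal U_1=-4C_A\,\mathcal L_1-\big(\tfrac{23}3C_A-\tfrac43T_f\big)\mathcal L_0,
$$

$$
\begin{aligned}
\mathcal U_2={}&8C_A^2\,\mathcal L_3+\big(68C_A^2-16C_AT_f\big)\mathcal L_2\\
&+\Big[C_A^2\big(\tfrac{646}9-\tfrac{4\pi^2}3\big)-32C_AT_f+\tfrac{32}9T_f^2\Big]\mathcal L_1\\
&-\Big[C_A^2\big(\tfrac{1613}{27}-\tfrac{10\pi^2}9+4\zeta_3\big)+C_AT_f\big(\tfrac{8\pi^2}9-\tfrac{872}{27}\big)-4C_FT_f+\tfrac{80}{27}T_f^2\Big]\mathcal L_0 .
\end{aligned}
$$

The $\delta$-function coefficients are $v_1=h_1+d_1$ and $v_2=h_2+h_1d_1+d_2$, where

$$
d_1=C_A\big(\tfrac{67}9-\tfrac{7\pi^2}6\big)-\tfrac{20}9T_f,
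$$

$$
\begin{aligned}
d_2={}&C_A^2\big(\tfrac{6521}{54}-\tfrac{355\pi^2}{12}-\tfrac{139\zeta_3}9+\tfrac{167\pi^4}{120}\big)+C_AT_f\big(-\tfrac{4568}{81}+\tfrac{257\pi^2}{27}-\tfrac{100\zeta_3}9\big)\\
&+C_FT_f\big(16\zeta_3-\tfrac{55}3\big)+T_f^2\big(\tfrac{400}{81}-\tfrac{16\pi^2}{27}\big).
\end{aligned}
$$

### C.3 Values for the Υ and the N³LO coefficients

For general colour factors, $\mathcal U_3$ follows by inserting $E_1$, $E_2$, $E_3$ in eq. (11). For $N_c=3$ and $n_f=4$ the input is

$$
\begin{gathered}
\Gamma_1=96.2314,\qquad\Gamma_2=966.390,\\
B_1=2.1267,\qquad B_2=-102.207,\qquad D_1=-67.4223,\qquad D_2=-5754.72 .
\end{gathered}
$$

The intermediate quantities are

$$
\begin{aligned}
E_1&=-6\ell^2+20.3333\,\ell,\\
E_2&=-50\ell^3+86.6065\,\ell^2-132.718\,\ell,\\
E_3&=-486.111\,\ell^4+194.084\,\ell^3-1882.99\,\ell^2-11611.66\,\ell,\\
R(0)&=1+9.8696\,a-39.776\,a^2+\dots
\end{aligned}
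$$

They give $d_1=-16.655$, $d_2=-344.07$ and

$$
\begin{aligned}
\mathcal U_1&=-12\,\mathcal L_1-20.333\,\mathcal L_0,\\
\mathcal U_2&=72\,\mathcal L_3+516\,\mathcal L_2+349.79\,\mathcal L_1-342.29\,\mathcal L_0,\\
\mathcal U_3&=-216\,\mathcal L_5-3330\,\mathcal L_4-10208.6\,\mathcal L_3+10122.7\,\mathcal L_2+17535.2\,\mathcal L_1+1057.2\,\mathcal L_0 .
\end{aligned}
$$

The values of $v_1$ are $-7.227$, $-5.005$ and $9.714$ for $^1S_0^{[8]}$, $^3P_0^{[8]}$ and $^3P_2^{[8]}$ respectively.

## References

[1] G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D51 (1995) 1125.

[2] M. Krämer, Phys. Rev. D60 (1999) 111503.

[3] X.-Y. Chang, C. Zeng, R. Niu, B. Gong and J.-X. Wang, arXiv:2611.26125.

[4] F. Maltoni and A. Petrelli, Phys. Rev. D59 (1999) 074006, hep-ph/9806455.

[5] I.Z. Rothstein and M.B. Wise, Phys. Lett. B402 (1997) 346.

[6] C.W. Bauer, C.-W. Chiang, S. Fleming, A.K. Leibovich and I. Low, Phys. Rev. D64 (2001) 114014, hep-ph/0106316.

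[7] S. Fleming and A.K. Leibovich, Phys. Rev. D67 (2003) 074035.

[8] X. Garcia i Tormo and J. Soto, Phys. Rev. D69 (2004) 114006; Phys. Rev. D72 (2005) 054014.

[9] S. Abreu, M. Becchetti, C. Duhr and M.A. Ozcelik, JHEP 02 (2023) 250, arXiv:2211.08838.

[10] M.A. Ozcelik, arXiv:2501.04188.

[11] G.P. Korchemsky and G. Sterman, Phys. Lett. B340 (1994) 96; C.W. Bauer, D. Pirjol and I.W. Stewart, Phys. Rev. D65 (2002) 054022.

[12] A.V. Manohar and P. Ruiz-Femenía, Phys. Rev. D69 (2004) 053003; M.B. Voloshin, Mod. Phys. Lett. A19 (2004) 181.

[13] N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. 77 (2005) 1423.

[14] M. Beneke, P. Falgari and C. Schwinn, Nucl. Phys. B828 (2010) 69; Nucl. Phys. B842 (2011) 414.

[15] T. Becher and M. Neubert, Phys. Lett. B633 (2006) 739.

[16] R. Brüser, Z.L. Liu and M. Stahlhofen, JHEP 03 (2020) 071, arXiv:1911.04494.

[17] T. Becher and G. Bell, Phys. Lett. B695 (2011) 252, arXiv:1008.1936.

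[18] S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B688 (2004) 101; Nucl. Phys. B691 (2004) 129.

[19] J.M. Henn, G.P. Korchemsky and B. Mistlberger, JHEP 04 (2020) 018; T. van Ritbergen, J.A.M. Vermaseren and S.A. Larin, Phys. Lett. B400 (1997) 379.

[20] T. Becher and M.D. Schwartz, JHEP 02 (2010) 040.

[21] F. Maltoni, M.L. Mangano and A. Petrelli, Nucl. Phys. B519 (1998) 361, hep-ph/9708349.
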